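\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Q}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf Nonexistence of low energy solutions of the four-dimensional Brezis--Nirenberg problem at resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a smooth bounded domain in $\R^4$ in which every nontrivial solution of the Brezis--Nirenberg problem with $\lambda=\lambda_1$ has energy strictly above the compactness threshold $S^2/4$. Thus the nonresonance assumption in the four-dimensional energy estimates of Capozzi, Fortunato, and Palmieri and of Szulkin, Weth, and Willem cannot be removed. In this domain the ground states blow up at the boundary as $\lambda\searrow\lambda_1$. In contrast, in every domain there is a ground state below the threshold at each simple higher eigenvalue. The construction rests on a general stability theorem and a sharp Sobolev--Poincar\'e inequality on the four-sphere.
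\end{abstract}

\section{Introduction}

In their classical paper \cite{BN}, Brezis and Nirenberg proved that the problem
\begin{equation}\label{P}
\left\{\begin{aligned}
-\Delta u&=\lambda u+|u|^{2^*-2}u&&\text{in }\Omega\\
u&=0&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
in a bounded domain $\Omega\subset\R^N$, with $2^*=2N/(N-2)$, has a positive solution if $N\ge4$ and $0<\lambda<\lambda_1$. Here $\lambda_1<\lambda_2\le\cdots$ are the Dirichlet eigenvalues of $\Omega$. The energy
\[
E_\lambda(u)=\int_\Omega\Big(\frac12|\nabla u|^2-\frac\lambda2u^2-\frac1{2^*}|u|^{2^*}\Big)dx
\]
of their solution is below the compactness threshold $S^{N/2}/N$, where $S$ is the best Sobolev constant. Capozzi, Fortunato, and Palmieri \cite{CFP} found nontrivial solutions below this threshold for $\lambda\ge\lambda_1$. Their estimate covers all such $\lambda$ when $N\ge5$, but for $N=4$ it requires that $\lambda$ not be an eigenvalue (see Zhang \cite{Zh} and Gazzola and Ruf \cite{GR}).

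Under the same restriction, Szulkin, Weth, and Willem \cite{SWW} showed that the level
\begin{equation}\label{c}
c(\lambda)=\inf_{u\in H^1_0(\Omega)\setminus Z_\lambda}\ \max_{t\ge0,\ z\in Z_\lambda}E_\lambda(tu+z),
\end{equation}
where $Z_\lambda$ is spanned by the eigenfunctions with eigenvalues $\le\lambda$, is below the threshold and is the energy of a nontrivial solution. We call a nontrivial solution with energy $c(\lambda)$ a \emph{ground state}.

Whether this restriction in dimension four is necessary has been unclear since \cite{CFP}, and recent works point in opposite directions. Cheikh Ali and Premoselli \cite{CP} expect that the ground states blow up, with energies tending to $S^2/4$, as $\lambda$ decreases to an eigenvalue. He, Liu, Wei, and Wu \cite[Section 6]{HLWW} argue in a preprint that they remain compact at $\lambda_1$, and deduce that there is a sign-changing solution with $E_{\lambda_1}\le S^2/4$. It is known from Clapp and Weth \cite{CW} that nontrivial solutions do exist for $\lambda=\lambda_1$, and from Arioli et al.\ \cite{AGGS} that in a ball none of them is radial. We show that the restriction is necessary.

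\begin{theorem}\label{T1}
There is a smooth bounded domain $\Omega\subset\R^4$ such that every nontrivial solution of problem \eqref{P} with $\lambda=\lambda_1$ satisfies $E_{\lambda_1}(u)>S^2/4$.
\end{theorem}

The situation at higher eigenvalues is different.

\begin{theorem}\label{T2}
Let $\Omega$ be any bounded domain in $\R^4$ and let $\lambda>\lambda_1$ be a simple eigenvalue. Then $c(\lambda)<S^2/4$, and problem \eqref{P} has a ground state.
\end{theorem}

\begin{remark}
By Theorem \ref{T1}, the conclusion of \cite[Section 6, Step 1]{HLWW} quoted above cannot hold in all smooth bounded domains. Theorem \ref{blow} shows how compactness is lost: the ground states concentrate at a boundary point. So the behavior expected in \cite{CP} does occur. It never occurs at a simple higher eigenvalue, by Theorem \ref{T2} and since $c$ is nonincreasing on each interval $[\lambda_k,\lambda_{k+1})$.
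\end{remark}

We begin with a general theorem saying that the absence of low energy solutions at resonance survives singular perturbations of the domain (Theorem \ref{stab}). We then show that there are no such solutions on the round sphere (Theorem \ref{sphere}). Two applications of the general theorem carry this property from the sphere to a perforated Euclidean ball (Theorem \ref{perf}), which gives Theorem \ref{T1}. The holes serve to produce a prescribed potential in the limit, as in the homogenization theory of Cioranescu and Murat \cite{CM}. Theorem \ref{T2} is a special case of Theorem \ref{zero}. From now on $N=4$.

\section{Statement of results}

\subsection{A general stability theorem}

Let $\Sp$ be the unit four-sphere with its normalized volume measure $\sigma$. On $\Sp$ we write $B_r(x)$ for geodesic balls, $|\cdot|_p$ for the norm in $L^p(\sigma)$, and $\|v\|^2=\int(|\nabla v|^2+2v^2)\,d\sigma$. The sharp Sobolev inequality reads
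\begin{equation}\label{Sob}
\|v\|^2\ge2\,|v|_4^2,\qquad v\in H^1(\Sp).
\end{equation}
For a connected open set $D\subset\Sp$, possibly $\Sp$ itself, and $a\in L^\infty(D)$, consider the problem
\begin{equation}\label{PS}
-\Delta v+2v=a(x)\,v+v^3,\qquad v\in H^1_0(D).
\end{equation}
Functions are always extended by zero. We say that $(D,a)$ has \emph{property $(N)$} if every nontrivial solution of \eqref{PS} satisfies $|v|_4^4>4$.

This setting contains problem \eqref{P}. Let $\Pi:\R^4\to\Sp$ be the inverse stereographic projection, let $\rho(x)=2/(1+|x|^2)$, and let $u=\rho\,(v\circ\Pi)$. Then \eqref{PS} becomes $-\Delta u=\rho^2(a\circ\Pi)\,u+u^3$, and
\[
\int_{\R^4}|\nabla u|^2dx=\frac{S^2}4\,\|v\|^2,\qquad\int_{\R^4}u^4\,dx=\frac{S^2}4\,|v|_4^4.
\]
Solutions of \eqref{P} have $E_\lambda(u)=\frac14\int u^4dx$. So for $D=\Pi(\Omega)$ and $a\circ\Pi=\lambda_1/\rho^2$, property $(N)$ is the conclusion of Theorem \ref{T1}. In this case we say that $\Omega$ has property $(N)$.

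Let $(D_n,a_n)$ and $(D,a)$ be pairs as above. Set
\[
\Q_n(v,\psi)=\int\big(\nabla v\cdot\nabla\psi+(2-a_n)\,v\psi\big)\,d\sigma,\qquad\Q_n(v)=\Q_n(v,v),
\]
and define $\Q$ in the same way using $a$. We make the following assumptions, in which $M\ge1$ is independent of $n$:
\begin{enumerate}
\item[$(A_1)$] $|a_n|\le M$, $\Q_n\ge0$ on $H^1_0(D_n)$, and there is a function $\vp_n\in H^1_0(D_n)$, continuous and positive in $D_n$, with $\Q_n(\vp_n)=0$ and $|\vp_n|_4\le M$,
\item[$(A_2)$] if $x\in D_n$ and $\vp_n(x)<1/M$, then for some $r\in(0,M\vp_n(x)]$ the set $B_r(x)\setminus D_n$ contains a ball of radius $r/M$,
\item[$(A_3)$] $\sigma(D_n\setminus D)\to0$, and weak limit points in $H^1(\Sp)$ of sequences $v_n\in H^1_0(D_n)$ belong to $H^1_0(D)$,
\item[$(A_4)$] for each $\psi\in C^\infty_c(D)$ there are $\psi_n\in H^1_0(D_n)$, bounded in $H^1(\Sp)$ and converging to $\psi$ in $L^4$, such that $\Q_n(v_n,\psi_n)\to\Q(v,\psi)$ along any subsequence for which $v_n\in H^1_0(D_n)$ and $v_n\wto v$.
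\end{enumerate}
Thus each problem is resonant at its first eigenvalue, and its first eigenfunction is small only near a thick part of the complement of $D_n$.

\begin{theorem}\label{stab}
Assume $(A_1)$--$(A_4)$. If $(D,a)$ has property $(N)$, then so does $(D_n,a_n)$ for all sufficiently large $n$.
\end{theorem}

\subsection{The resonant problem on the sphere}

For $D=\Sp$ and $a=2$, problem \eqref{PS} is $-\Delta v=v^3$.

\begin{theorem}\label{sphere}
Every nonconstant $v\in H^1(\Sp)$ satisfies
\begin{equation}\label{SP}
\int|\nabla v|^2\,d\sigma>2\,\min_{t\in\R}\,|v-t|_4^2.
\end{equation}
In particular, $(\Sp,2)$ has property $(N)$.
\end{theorem}

\begin{remark}
Concentrating extremals of \eqref{Sob} show that the constant $2$ is sharp. For related inequalities, in which the mean value of $v$ is subtracted, see Zhu \cite{Zhu}.
\end{remark}

\subsection{Perforated balls}

\begin{theorem}\label{perf}
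There is a domain $\Omega\subset\R^4$ with property $(N)$ that is obtained from an open ball by removing finitely many disjoint closed balls contained in it. Moreover, $\Phi(\Omega)$ has property $(N)$ for every diffeomorphism $\Phi$ of $\R^4$ sufficiently close to the identity in $C^2$.
\end{theorem}

\begin{remark}
Some domains fail to have property $(N)$. By Cerami, Fortunato, and Struwe \cite{CFS}, it fails if $(\lambda_2-\lambda_1)\,|\Omega|^{1/2}<S$, for example in a long box. We do not know whether the unperforated ball has it.
\end{remark}

\subsection{Blow-up of ground states}

Let $U_{\eps,y}(x)=\sqrt8\,\eps/(\eps^2+|x-y|^2)$, so that $-\Delta U_{\eps,y}=U_{\eps,y}^3$ in $\R^4$.

\begin{theorem}\label{blow}
Let $\Omega\subset\R^4$ be a smooth bounded domain with property $(N)$.
\begin{enumerate}
\item[$(i)$] We have $c(\lambda_1)=S^2/4$, and the infimum in \eqref{c} is not attained for $\lambda=\lambda_1$.
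\item[$(ii)$] Let $u_n$ be a ground state for $\lambda=\lambda_1+\delta_n$, where $\delta_n\searrow0$. After passing to a subsequence and possibly changing signs, there are $\eps_n\to0$ and $y_n\to y\in\partial\Omega$ such that $\nabla(u_n-U_{\eps_n,y_n})\to0$ in $L^2(\R^4)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Solutions that blow up at interior points as $\lambda\searrow\lambda_1$ were constructed by Iacopetti and Vaira \cite{IV} and Li et al.\ \cite{LVWW}. In higher dimensions, sign-changing solutions concentrating at the boundary were constructed by Vaira \cite{Va}.
\end{remark}

\subsection{Higher eigenvalues}

\begin{theorem}\label{zero}
Let $\Omega$ be a bounded domain in $\R^4$ and let $\lambda>0$. Assume that there is a point $x_0\in\Omega$ at which all solutions $z\in H^1_0(\Omega)$ of $-\Delta z=\lambda z$ vanish. Then $c(\lambda)<S^2/4$, and problem \eqref{P} has a ground state.
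\end{theorem}

The assumption is vacuous when $\lambda$ is not an eigenvalue, which is the known case. It holds at a simple eigenvalue $\lambda>\lambda_1$ because the eigenfunction changes sign, and this gives Theorem \ref{T2}.

Micheletti \cite{Mi} proved that a smooth bounded domain can be given a simple spectrum by a diffeomorphism arbitrarily close to the identity in $C^3$. So Theorems \ref{perf} and \ref{zero} have the following consequence.

\begin{corollary}
There is a bounded $C^3$ domain in $\R^4$ in which, for $\lambda>0$, problem \eqref{P} has a nontrivial solution with $E_\lambda\le S^2/4$ if and only if $\lambda\ne\lambda_1$.
\end{corollary}

\section{Proofs}

We write $v^\pm=\max\{\pm v,0\}$. The letters $c$ and $C$ denote positive constants, independent of $n$ and $\eps$, that may change from line to line.

\subsection{Proof of Theorem \ref{stab}}

The extremals of \eqref{Sob} are the multiples of
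\[
V_{\eps,\xi}(x)=\frac{\eps}{\eps^2+(1-\eps^2)\sin^2(\dist(x,\xi)/2)},\qquad0<\eps\le1,\ \xi\in\Sp.
\]
We have $|V_{\eps,\xi}|_4=1$ and $V_{\eps,\xi}\ge\eps$, and $|V_{\eps,\xi}|_2^2\le C\eps^2|\log\eps|$ for $\eps\le1/2$. The inequality of Bianchi and Egnell \cite{BE}, transferred to $\Sp$ by $\Pi$, states that
\begin{equation}\label{BE}
\|v\|^2-2\,|v|_4^2\ge c\inf_{\alpha\in\R,\,\eps,\,\xi}\|v-\alpha V_{\eps,\xi}\|^2,\qquad v\in H^1(\Sp).
\end{equation}
The perturbation $e_n$ in the next lemma is needed only for Theorem \ref{blow}.

\begin{lemma}\label{L1}
Assume $(A_1)$, $(A_3)$, $(A_4)$, and that $(D,a)$ has property $(N)$. Let $e_n\ge0$ tend to zero in $L^\infty$, and let $v_n$ be a nontrivial solution of \eqref{PS} for the pair $(D_n,a_n+e_n)$ with $|v_n|_4^4\le4$. After passing to a subsequence and possibly changing signs,
\[
v_n^+=\alpha_nV_{\eps_n,\xi_n}+w_n,\qquad\alpha_n\to\sqrt2,\quad\eps_n\to0,
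\]
where
\begin{equation}\label{key}
\|w_n\|^2+|v_n^-|_4^4+\big(4-|v_n|_4^4\big)\le C\eps_n^2\,|\log\eps_n|.
\end{equation}
Moreover, the set $G_n=\{x\in B_{\eps_n}(\xi_n)\cap D_n:v_n(x)\ge1/(2\eps_n)\}$ satisfies $\sigma(G_n)\ge c\,\eps_n^4$.
\end{lemma}

\begin{proof}
By $(A_1)$, $\Q_n(\cdot,\vp_n)=0$ on $H^1_0(D_n)$. So testing the equation with $\vp_n$ gives
\begin{equation}\label{orth}
\int(e_nv_n+v_n^3)\,\vp_n\,d\sigma=0.
\end{equation}
Hence both $p_n=|v_n^+|_4$ and $b_n=|v_n^-|_4$ are positive. Testing with $v_n^\pm$ gives
\begin{equation}\label{pm}
\|v_n^\pm\|^2=|v_n^\pm|_4^4+\int(a_n+e_n)(v_n^\pm)^2\,d\sigma.
\end{equation}
In particular $(v_n)$ is bounded, so a subsequence converges to some $v\in H^1_0(D)$ weakly, in $L^2$, and a.e. Then $v_n^3\wto v^3$ in $L^{4/3}$, and testing with the functions $\psi_n$ of $(A_4)$ shows that $v$ solves \eqref{PS}. Since $|v|_4^4\le4$, property $(N)$ gives $v=0$. So $|v_n|_2\to0$.

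By \eqref{Sob} and \eqref{pm}, each limit point of $(p_n^2)$ or $(b_n^2)$ is now either $0$ or at least $2$. Since $p_n^4+b_n^4\le4$, we may assume that $b_n\to0$.

We claim that
\begin{equation}\label{small}
s_n:=\sigma(\{v_n>0\})\to0.
\end{equation}
Let $\zeta_n=v_n^-/b_n$. By \eqref{Sob} and \eqref{pm},
\[
2\le\|\zeta_n\|^2\le b_n^2+C\,|\zeta_n|_2^2\le C,\qquad\Q_n(\zeta_n)=b_n^2+\int e_n\zeta_n^2\,d\sigma\to0.
\]
So a subsequence of $(\zeta_n)$ converges weakly and in $L^2$ to a nonzero function $\zeta\ge0$ in $H^1_0(D)$. Since $\Q_n\ge0$, we have $\Q_n(\zeta_n,\psi_n)^2\le\Q_n(\zeta_n)\,\Q_n(\psi_n)\to0$. Thus $-\Delta\zeta+2\zeta=a\zeta$ in $D$ by $(A_4)$, and $\zeta>0$ in $D$ by the strong maximum principle. As $\zeta_n$ vanishes on $\{v_n>0\}$, the integral of $\zeta^2$ over this set tends to zero. Together with $\sigma(D_n\setminus D)\to0$, this proves \eqref{small}.

Since $|v_n^+|_2^2\le s_n^{1/2}p_n^2$, it follows from \eqref{Sob} and \eqref{pm} that $2\le p_n^2+o(1)$. So $p_n^2\to2$, and hence $p_n^2\,(2-p_n^2)\ge c\,(4-p_n^4)$. By \eqref{pm} again,
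\[
\big(\|v_n^+\|^2-2p_n^2\big)+p_n^2\,(2-p_n^2)\le C\,|v_n^+|_2^2.
\]
Using \eqref{BE}, we can therefore write $v_n^+=\alpha_nV_n+w_n$, where $V_n=V_{\eps_n,\xi_n}$ and
\begin{equation}\label{pre}
\|w_n\|^2+(4-p_n^4)\le C\,|v_n^+|_2^2.
\end{equation}
Then $w_n\to0$, and $\alpha_n\to\sqrt2$ because $v_n^+\ge0$. Also $\eps_n\le|V_n|_2\to0$. H\"older's inequality on $\{v_n>0\}$ gives
\[
|v_n^+|_2\le\alpha_n|V_n|_2+s_n^{1/4}\,|w_n|_4.
\]
We insert this in \eqref{pre} and absorb the last term using \eqref{small}. Since $4-p_n^4=b_n^4+(4-|v_n|_4^4)$, we obtain \eqref{key}.

Finally, $V_n\ge4/(5\eps_n)$ on $B_{\eps_n}(\xi_n)$, so $\alpha_nV_n\ge1/\eps_n$ there for large $n$. Hence $|w_n|\ge1/(2\eps_n)$ on $B_{\eps_n}(\xi_n)\setminus G_n$, and this set has measure at most $16\,\eps_n^4\,|w_n|_4^4=o(\eps_n^4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
If the conclusion fails, then Lemma \ref{L1} applies along a subsequence with $e_n=0$. We write $\eps=\eps_n$ and $\xi=\xi_n$. By \eqref{orth} and \eqref{key},
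\[
\frac1{8\eps^3}\int_{G_n}\vp_n\,d\sigma\le\int(v_n^+)^3\vp_n\,d\sigma=\int(v_n^-)^3\vp_n\,d\sigma\le M\,|v_n^-|_4^3\le C\eps^{3/2}|\log\eps|^{3/4}.
\]
So the mean value of $\vp_n$ on $G_n$ is at most $C\eps^{1/2}|\log\eps|^{3/4}$. For large $n$, the set $G_n'=\{x\in G_n:M\vp_n(x)\le\eps^{1/3}\}$ therefore has measure at least $c\,\eps^4$. For $x\in G_n'$, let $r(x)\le\eps^{1/3}$ be the radius given by $(A_2)$.

We claim that
\begin{equation}\label{thick}
\sigma\big(B_{2r}(\xi)\setminus D_n\big)\ge c\,r^4\quad\text{for some }r\in[\eps,\eps^{1/3}].
\end{equation}
If $r(x)\ge\eps$ for some $x\in G_n'$, take $r=r(x)$ and note that $B_r(x)\subset B_{2r}(\xi)$. Otherwise all the balls $B_{r(x)}(x)$ lie in $B_{2\eps}(\xi)$. Vitali's covering lemma gives a countable disjoint subfamily whose radii $r_j$ satisfy $\sum r_j^4\ge c\,\sigma(G_n')\ge c\,\eps^4$. The $j$th ball contains a ball of radius $r_j/M$ disjoint from $D_n$, so \eqref{thick} holds with $r=\eps$.

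On $B_{2r}(\xi)\setminus D_n$ we have $|w_n|=\alpha_nV_{\eps,\xi}\ge\eps/(2r^2)$. Hence
\[
\|w_n\|^2\ge2\,|w_n|_4^2\ge c\,\eps^2/r^2\ge c\,\eps^{4/3},
\]
which contradicts \eqref{key} for large $n$.
\end{proof}

\subsection{Proof of Theorem \ref{sphere}}

For $x,y\in\Sp$, let $s=s(x,y)=\sin^2(\dist(x,y)/2)=|x-y|^2/4$. For fixed $y$, the variable $s$ has density $6s(1-s)$ on $[0,1]$ under $\sigma$, and
\[
\Delta g(s)=s(1-s)\,g''(s)+2(1-2s)\,g'(s).
\]
Away from $y$, this gives $\Delta(1/s)=2/s$ and $\Delta\log s=1/s-3$. Since $1/(6s)$ has integral $1/2$, it is the Green function of $-\Delta+2$ with respect to $\sigma$. Consequently
\[
\Gamma(x,y)=\frac1{6s}+\frac13\log\frac1s
\]
satisfies $-\Delta_x\Gamma=\delta_y-1$. Note that $\Gamma\ge1/6$.

The dual form of \eqref{Sob} is
\begin{equation}\label{HLS}
\iint\frac{f(x)f(y)}{6s}\,d\sigma\,d\sigma\le\frac12\,|f|_{4/3}^2.
\end{equation}
We also use the sharp logarithmic Hardy--Littlewood--Sobolev inequality of Carlen and Loss \cite{CL} and Beckner \cite{Be}. On $\Sp$ it states that, for $g\ge0$ with $\int g\,d\sigma=1$,
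\[
\iint g(x)g(y)\log\frac1{|x-y|}\,d\sigma\,d\sigma\le\iint\log\frac1{|x-y|}\,d\sigma\,d\sigma+\frac14\int g\log g\,d\sigma.
\]
The mean value of $\log(1/s)$ is $6\,(\frac14-\frac19)=\frac56$, and $\int g\log g\,d\sigma\le4\log|g|_{4/3}$ by Jensen's inequality. So for $f\ge0$ with $\int f\,d\sigma=m>0$,
\begin{equation}\label{log}
\iint f(x)f(y)\log\frac1s\,d\sigma\,d\sigma\le m^2\Big(\frac56+\log\frac{|f|_{4/3}^2}{m^2}\Big).
\end{equation}

\begin{lemma}\label{L2}
If $f\in L^{4/3}(\Sp)\setminus\{0\}$ and $\int f\,d\sigma=0$, then
\[
I(f):=\iint\Gamma(x,y)f(x)f(y)\,d\sigma\,d\sigma<\frac12\,|f|_{4/3}^2.
\]
\end{lemma}

\begin{proof}
After multiplying $f$ by a nonzero constant, we may assume that $\int(f^+)^{4/3}d\sigma=1$ and $\int(f^-)^{4/3}d\sigma=t\in(0,1]$. Let $m=\int f^+d\sigma=\int f^-d\sigma$. Then $0<m^2\le t^{3/2}$ by H\"older's inequality. We apply \eqref{HLS} and \eqref{log} to $f^+$ and to $f^-$, and use $\Gamma\ge1/6$ in the two mixed terms. This gives
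\[
2I(f)\le1+t^{3/2}+J,\qquad J=\frac{2m^2}3\Big(\frac23+\log\frac{t^{3/2}}{m^4}\Big).
\]
Since $|f|_{4/3}^2=(1+t)^{3/2}$, it suffices to show that
\[
J<\omega(t):=(1+t)^{3/2}-1-t^{3/2}.
\]
The function $\omega$ is concave and $\omega(0)=0$, so $\omega(t)/t$ is nonincreasing. We will use the inequality $\tau\,(k-\log\tau)\le e^{k-1}$ for $\tau>0$.

If $1/2\le t\le1$, write $m^2=t^{3/4}\tau$. Then
\[
J=\frac43\,t^{3/4}\,\tau\Big(\frac13-\log\tau\Big)\le\frac43\,e^{-2/3}\,2^{1/4}\,t<0.82\,t,
\]
while $\omega(t)\ge\omega(1)\,t=(2\sqrt2-2)\,t>0.82\,t$.

If $0<t\le1/2$, write $m^2=t\tau$. Then $\tau\le t^{1/2}$, so $t^{3/2}/m^4=t^{-1/2}\tau^{-2}\le\tau^{-3}$ and
\[
J\le2t\,\tau\Big(\frac29-\log\tau\Big)\le2e^{-7/9}\,t<0.92\,t,
\]
while $\omega(t)\ge2\,\omega(1/2)\,t>0.96\,t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}]
The minimum in \eqref{SP} is attained at $t=0$ if and only if $\int v^3d\sigma=0$. After subtracting a constant from $v$, we may assume that this is the case. Let $f=v^3$ and $F=\int\Gamma(\cdot,y)f(y)\,d\sigma(y)$. Then $-\Delta F=f$ and $|\nabla F|_2^2=I(f)$, so Lemma \ref{L2} gives
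\[
|v|_4^4=\int\nabla v\cdot\nabla F\,d\sigma\le|\nabla v|_2\,I(f)^{1/2}<\frac1{\sqrt2}\,|\nabla v|_2\,|v|_4^3.
\]
This is \eqref{SP}. A nontrivial solution of $-\Delta v=v^3$ has $\int v^3d\sigma=0$. Hence it satisfies $|v|_4^4=|\nabla v|_2^2>2\,|v|_4^2$, that is, $|v|_4^4>4$.
\end{proof}

\subsection{Proof of Theorem \ref{perf}}

We first pass from the sphere to a Euclidean ball with a potential.

\begin{lemma}\label{L3}
There are a ball $B=B_R(0)\subset\R^4$ and a function $W\in C^\infty(\overline B)$ such that the first Dirichlet eigenvalue of $-\Delta-W$ in $B$ is zero and every nontrivial solution $u\in H^1_0(B)$ of $-\Delta u=Wu+u^3$ satisfies $\int_Bu^4dx>S^2$.
\end{lemma}

\begin{proof}
Let $\theta$ be the distance in $\Sp$ from the point omitted by $\Pi$, let $\tau_n=1/n$, and let $D_n=\{\theta>\tau_n\}$. Let $\mu_n$ be the first Dirichlet eigenvalue of $-\Delta$ in $D_n$, and let $\vp_n=\vp_n(\theta)$ be the positive eigenfunction with maximum $1$. We apply Theorem \ref{stab} with $a_n=2+\mu_n$ and $(D,a)=(\Sp,2)$.

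Take cutoff functions $0\le\eta_n\le1$ that vanish for $\theta\le\tau_n$, equal $1$ for $\theta\ge2\tau_n$, and satisfy $|\nabla\eta_n|\le C/\tau_n$. Then $|\nabla\eta_n|_2\le C\tau_n$. Hence $\mu_n\to0$, and $\eta_n\psi\to\psi$ in $H^1(\Sp)$ for smooth $\psi$. This gives $(A_1)$, $(A_3)$, and $(A_4)$.

To verify $(A_2)$, note that
\[
\sin^3\theta\ \vp_n'(\theta)=\mu_n\int_\theta^\pi\vp_n(t)\sin^3t\,dt
\]
is positive and decreasing on $(\tau_n,\pi)$. So $\vp_n$ is increasing, and it is a concave function of $H(\theta)=\int_{\tau_n}^\theta\sin^{-3}t\,dt$. Moreover, $\vp_n'\le\mu_n\pi/2$ on $[\pi/2,\pi]$, so $\vp_n\ge1/2$ there for large $n$. For $\tau_n<\theta\le\pi/2$, concavity gives
\[
\vp_n(\theta)\ge\frac{H(\theta)}{2H(\pi/2)}\ge c\,\Big(1-\frac{\tau_n^2}{\theta^2}\Big).
\]
Thus if $\vp_n(x)$ is below a fixed small constant, then $d=\theta(x)-\tau_n$ satisfies $d\le\tau_n$ and $d\le C\vp_n(x)$. The set $B_{2d}(x)\setminus D_n$ contains a ball of radius $d/2$, so $(A_2)$ holds.

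By Theorems \ref{stab} and \ref{sphere}, $(D_n,2+\mu_n)$ has property $(N)$ for some $n$. Take $B=\Pi^{-1}(D_n)$ and $W=(2+\mu_n)\,\rho^2$.
\end{proof}

Fix $B$ and $W$ as in Lemma \ref{L3}, and set
\[
\Lambda=1+\max W,\qquad m=\Lambda-W\ge1,\qquad d(x)=R-|x|.
\]
Then $\Lambda$ is the first Dirichlet eigenvalue of $-\Delta+m$ in $B$. Let $\vp>0$ be the corresponding eigenfunction, normalized in $L^2(B)$.

We now choose holes that produce the potential $m$. Let $h=1/n$ and $Y_n=\{y\in2h\,\mathbb Z^4:d(y)>2h\}$. The balls $B_h(y)$, $y\in Y_n$, are disjoint. For $y\in Y_n$ and $r=|x-y|$, set
\[
g_y(x)=\begin{cases}q_y\,(h^2/r-r)^2&\text{if }r\le h\\0&\text{if }r\ge h,\end{cases}\qquad q_y=\frac{4\,m(y)}{\pi^2}.
\]
The set $\{g_y\ge1\}$ is a closed ball centered at $y$, whose radius $r_y$ satisfies $c\,h^2\le r_y\le Ch^2$ for large $n$. Let
\[
\Omega_n=B\setminus\bigcup_{y\in Y_n}\overline{B_{r_y}(y)},\qquad\chi_n=\Big(1-\sum_{y\in Y_n}g_y\Big)^+.
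\]
Both $g_y$ and $\nabla g_y$ vanish at $r=h$. So $\chi_n\in C^{1,1}(\overline{\Omega_n})$, and
\begin{equation}\label{chi}
-\Delta\chi_n=m_n:=\sum_{y\in Y_n}8q_y\,\mathbf 1_{B_h(y)}\quad\text{in }\Omega_n.
\end{equation}
For $r_y\le r\le h$, the function $r^2g_y$ is decreasing in $r$, and $1-g_y\le q_yh^4\,(r_y^{-2}-r^{-2})$. Therefore
\begin{equation}\label{comp}
1-\frac{r_y^2}{r^2}\le\chi_n\le C\,\Big(1-\frac{r_y^2}{r^2}\Big)\quad\text{for }r_y\le r\le h.
\end{equation}
Let $\Lambda_n=\lambda_1(\Omega_n)$, and let $\vp_n>0$ be the first eigenfunction of $\Omega_n$, normalized in $L^2$. The next lemma is proved by the oscillating test function argument of \cite{CM}.

\begin{lemma}\label{L4}
The sequence $(\chi_n)$ is bounded in $H^1(B)$ and tends to $1$ in $L^4(B)$. If $u_n\in H^1_0(\Omega_n)$ and $u_n\wto u$ in $H^1_0(B)$ along a subsequence, then along it
\begin{equation}\label{hom}
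\int\nabla u_n\cdot\nabla(\chi_n\psi)\,dx\to\int(\nabla u\cdot\nabla\psi+m\,u\psi)\,dx\qquad\forall\psi\in C_c^\infty(B).
\end{equation}
Moreover, $\Lambda_n\to\Lambda$ and $\vp_n\wto\vp$ in $H^1_0(B)$.
\end{lemma}

\begin{proof}
There are $O(h^{-4})$ points in $Y_n$. For each of them,
\[
\int g_y\,dx\le Ch^6,\qquad\int_{\{r>r_y\}}|\nabla g_y|^2dx\le Ch^8/r_y^2\le Ch^4.
\]
Since $0\le\chi_n\le1$, the first assertion follows, and $\nabla\chi_n\wto0$ in $L^2$. The ball $B_h(y)$ fills the fraction $\pi^2/32$ of the cube $y+[-h,h]^4$, so $m_n\to m$ weakly$^*$ in $L^\infty(B)$. Testing \eqref{chi} with $u_n\psi$, we get
\[
\int\nabla u_n\cdot\nabla(\chi_n\psi)\,dx=\int\big(\chi_n\nabla u_n\cdot\nabla\psi+m_nu_n\psi-u_n\nabla\chi_n\cdot\nabla\psi\big)\,dx.
\]
Since $u_n\to u$ in $L^2$, \eqref{hom} follows.

The Rayleigh quotients of $\chi_n\psi$, for a fixed $\psi\ne0$, show that $(\Lambda_n)$ is bounded. So every subsequence has a further subsequence along which $\Lambda_n\to\Lambda'$ and $\vp_n\wto\vp'\ge0$, with $\int(\vp')^2dx=1$. By \eqref{hom}, $-\Delta\vp'+m\vp'=\Lambda'\vp'$. A nonnegative eigenfunction is a first eigenfunction, so $\Lambda'=\Lambda$ and $\vp'=\vp$.
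\end{proof}

\begin{lemma}\label{L5}
For large $n$, we have $\vp_n\ge c\,d\,\chi_n$ in $\Omega_n$.
\end{lemma}

\begin{proof}
Let $O_n=B\setminus\bigcup_yB_h(y)$. Since $\vp_n$ is superharmonic in $\Omega_n$ and $1-r_y^2/r^2$ is harmonic, the maximum principle and \eqref{comp} give
\begin{equation}\label{ann}
\vp_n\ge c\,\Big(\min_{\partial B_h(y)}\vp_n\Big)\chi_n\quad\text{in }B_h(y).
\end{equation}
On $\overline{B_h(y)}$ we have $\max d\le3\min d$. So it suffices to show that $\vp_n\ge c\,d$ on $O_n$.

For a smooth function $\psi\ge0$ on $\overline B$, set
\[
T_n\psi=\psi-\sum_{y\in Y_n}k_y\,g_y,\qquad k_y=\max_{\overline{B_h(y)}}\psi.
\]
Then $T_n\psi=\psi$ on $O_n$. In $B_h(y)\cap\Omega_n$ we have
\begin{equation}\label{T}
T_n\psi\le k_y\,\chi_n,\qquad\Delta T_n\psi=\Delta\psi-8q_yk_y.
\end{equation}

First take $\psi=\vp$. The function $T_n\vp-\vp_n$ is nonpositive on $\partial\Omega_n$, and its Laplacian is at least $-C$ in $\Omega_n$. So its positive part $f_n$, extended by zero, is continuous and satisfies $\Delta f_n\ge-C$ in $\R^4$. Also $f_n\le|\vp-\vp_n|$, which tends to zero in $L^2$. The mean value inequality gives
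\[
\sup f_n\le Ct^{-2}\,\|f_n\|_{L^2}+Ct^2\qquad\forall t>0,
\]
so $f_n\to0$ uniformly. Thus $\vp_n\ge\vp-o(1)$ uniformly on $O_n$, and \eqref{ann} yields
\begin{equation}\label{in}
\vp_n\ge c\,\chi_n\quad\text{for }|x|\le R/2.
\end{equation}

Next take a smooth $\psi\ge0$ that equals $(R/|x|)^K-1$ for $|x|\ge R/2$, where $K>2$ is fixed so that $K(K-2)\ge8R^2q_y$ for all $y$ and $n$. In the shell $A=\{R/2<|x|<R\}$ we have $\Delta\psi\ge K(K-2)R^{-2}(\psi+1)$. For large $n$, $k_y\le\psi+1$ on $B_h(y)$. So $T_n\psi$ is subharmonic in $A\cap\Omega_n$ by \eqref{T}. It is nonpositive on $\partial\Omega_n$, and it is at most $C\vp_n$ on $\{|x|=R/2\}\cap\Omega_n$ by \eqref{T} and \eqref{in}. Hence $T_n\psi\le C\vp_n$ in $A\cap\Omega_n$. This gives $\vp_n\ge c\,\psi\ge c\,d$ on $A\cap O_n$, and \eqref{in} covers the rest of $O_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{perf}]
We apply Theorem \ref{stab} with
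\[
D_n=\Pi(\Omega_n),\quad a_n\circ\Pi=\Lambda_n/\rho^2,\qquad D=\Pi(B),\quad a\circ\Pi=W/\rho^2.
\]
The pair $(D,a)$ has property $(N)$ by Lemma \ref{L3}. On bounded sets $\Pi$ is bi-Lipschitz and $\rho$ is bounded away from zero, so the assumptions can be checked in $\R^4$. Since $\Omega_n\subset B$ and $m-\Lambda=-W$, Lemma \ref{L4} gives $(A_1)$, $(A_3)$, and $(A_4)$, with $\psi_n=\chi_n\psi$.

For $(A_2)$, let $x\in\Omega_n$. If $|x-y|\ge2r_y$ for all $y\in Y_n$, then $\chi_n(x)\ge3/4$. So $d(x)\le C\vp_n(x)$ by Lemma \ref{L5}, and $B_{2d(x)}(x)\setminus B$ contains a ball of radius $d(x)/2$. Otherwise $t=|x-y|-r_y<r_y$ for some $y$. Then $\chi_n(x)\ge t/(2r_y)$ by \eqref{comp}, and $d(x)\ge h\ge r_y$. So $t\le C\vp_n(x)$ by Lemma \ref{L5}, and $B_{2t}(x)\cap B_{r_y}(y)$ contains a ball of radius $t/2$. This proves $(A_2)$. Hence $\Omega_n$ has property $(N)$ for large $n$. Fix one such domain and call it $\Omega$.

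Now let $\Phi_j$ tend to the identity in $C^2$, and let $\phi_j$ and $\phi$ be the normalized positive first eigenfunctions of $\Phi_j(\Omega)$ and $\Omega$. The first eigenvalues converge, and $\phi_j\circ\Phi_j\to\phi$ in $C^1(\overline\Omega)$ by $W^{2,p}$ estimates. So Hopf's lemma gives $\phi_j\ge c\,\dist(\cdot,\partial\Phi_j(\Omega))$ for large $j$. These domains satisfy a uniform exterior ball condition, so $(A_2)$ holds. The other assumptions hold with limit domain $\Omega$ and with $\psi_j=\psi$ for large $j$. By Theorem \ref{stab}, $\Phi_j(\Omega)$ has property $(N)$ for large $j$, which proves the second assertion.
\end{proof}

\subsection{Proof of Theorem \ref{blow}}

In the rest of the paper $|\cdot|_p$ denotes the norm in $L^p(\Omega)$, and
\[
Q_\lambda(u,z)=\int_\Omega(\nabla u\cdot\nabla z-\lambda uz)\,dx,\qquad Q_\lambda(u)=Q_\lambda(u,u).
\]
We use two facts from \cite{SWW} (from \cite{BN} if $\lambda<\lambda_1$), which hold whether or not $\lambda$ is an eigenvalue. If $c(\lambda)<S^2/4$, then the infimum in \eqref{c} is attained. If it is attained, then there is a ground state.

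Given $x_0\in\Omega$, fix $\eta\in C_c^\infty(\Omega)$, radial about $x_0$, supported in a ball contained in $\Omega$, and equal to $1$ near $x_0$, with $0\le\eta\le1$. Let $u_\eps=\eta\,U_{\eps,x_0}$. As in \cite{BN},
\begin{gather*}
|\nabla u_\eps|_2^2=S^2+O(\eps^2),\qquad|u_\eps|_4^2=S+O(\eps^4),\\
|u_\eps|_2^2=16\pi^2\eps^2|\log\eps|+O(\eps^2),\qquad|u_\eps|_1+|u_\eps|_3^3=O(\eps).
\end{gather*}
By convexity of $|\cdot|_4^2$,
\begin{equation}\label{conv}
|u_\eps+z|_4^2\ge|u_\eps|_4^2+2\,|u_\eps|_4^{-2}\int_\Omega u_\eps^3z\,dx.
\end{equation}

\begin{lemma}\label{L6}
There is a constant $C_0$, depending on $x_0$ and $\eta$ and locally uniform in $\lambda>0$, with the following property. If $\eps$ is small and
\begin{equation}\label{test}
\sup_{z\in Z_\lambda}\Big[Q_\lambda(z)+2Q_\lambda(u_\eps,z)+3\,\Big|\int_\Omega u_\eps^3z\,dx\Big|\Big]\le16\pi^2\lambda\,\eps^2|\log\eps|-C_0\,\eps^2,
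\end{equation}
then $c(\lambda)\le(S-\eps^2)^2/4$.
\end{lemma}

\begin{proof}
The estimates above give
\[
Q_\lambda(u_\eps)-(S-\eps^2)\,|u_\eps|_4^2\le-16\pi^2\lambda\,\eps^2|\log\eps|+C_0\,\eps^2.
\]
By \eqref{conv} and \eqref{test}, $Q_\lambda(w)\le(S-\eps^2)\,|w|_4^2$ for all $w\in u_\eps+Z_\lambda$. By homogeneity, and since $Q_\lambda\le0$ on $Z_\lambda$, the same holds for $w=tu_\eps+z$ with $t\ge0$ and $z\in Z_\lambda$. For such $w$,
\[
E_\lambda(w)\le\tfrac12\,(S-\eps^2)\,|w|_4^2-\tfrac14\,|w|_4^4\le\tfrac14\,(S-\eps^2)^2.
\]
Finally, $u_\eps\notin Z_\lambda$ because $Q_\lambda(u_\eps)>0$.
\end{proof}

Let $\vp>0$ be the first eigenfunction of $\Omega$, with $|\vp|_2=1$. In the next lemma the test function is centered where $\vp$ is small, a device used in smooth domains by Degiovanni and Lancelotti \cite{DL}.

\begin{lemma}\label{L7}
For each $\gamma>0$, we have $S^2-4\,c(\lambda_1+\delta)\ge e^{-2\gamma/\delta}$ for all sufficiently small $\delta>0$.
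\end{lemma}

\begin{proof}
Let $C_1=3\int_{\R^4}U_{1,0}^3\,dx$, and choose $x_0$ so close to $\partial\Omega$ that $C_1^2\,\vp(x_0)^2<\lambda_1\gamma$. Let $\lambda=\lambda_1+\delta$ and $\eps=e^{-\gamma/\delta}$. For small $\delta$ we have $Z_\lambda=\R\vp$, $Q_\lambda(\vp)=-\delta$, and $Q_\lambda(u_\eps,\vp)=O(\delta\eps)$. Also $3\int u_\eps^3\vp\,dx=\eps\,(C_1\vp(x_0)+o(1))$. So the left-hand side of \eqref{test} is at most
\[
\sup_{t\ge0}\big[-\delta t^2+\eps t\,(C_1\vp(x_0)+o(1))\big]\le\frac{\eps^2}{4\delta}\,\big(C_1\vp(x_0)+o(1)\big)^2.
\]
The right-hand side of \eqref{test} is $(\eps^2/\delta)(16\pi^2\lambda_1\gamma+o(1))$. Hence Lemma \ref{L6} applies, and $S^2-4\,c(\lambda)\ge2S\eps^2-\eps^4\ge\eps^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blow}]
$(i)$ For $\lambda=\lambda_1$ and $u=u_\eps$, the maximum in \eqref{c} equals
\[
\frac14\,\Big(Q_{\lambda_1}(u_\eps)\big/\min_{t\in\R}|u_\eps+t\vp|_4^2\Big)^2.
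\]
The minimizing $t$ stays bounded as $\eps\to0$, so this quantity tends to $S^2/4$ by \eqref{conv}. Thus $c(\lambda_1)\le S^2/4$. Property $(N)$ then excludes a ground state, and the two facts quoted above give $(i)$.

$(ii)$ By Lemma \ref{L7}, $|u_n|_4^4=4\,c(\lambda_1+\delta_n)<S^2$ for large $n$. We apply Lemma \ref{L1} with $D_n=D=\Pi(\Omega)$, $a_n=a$, $a\circ\Pi=\lambda_1/\rho^2$, and $e_n\circ\Pi=\delta_n/\rho^2$ on $\Omega$. Since $G_n$ is nonempty, the points $\xi_n$ approach $\overline D$. So $\sqrt2\,V_{\eps_n,\xi_n}$ corresponds to a Euclidean bubble $U_n$ whose center $y_n$ tends, along a subsequence, to some $y\in\overline\Omega$. The scale of $U_n$ is comparable to $\eps_n$, and we denote it by $\eps_n$ again. Then $u_n^+=(1+o(1))\,U_n+w_n$, where
\begin{equation}\label{key2}
\int_{\R^4}|\nabla w_n|^2dx+|u_n^-|_4^4+\big(S^2-|u_n|_4^4\big)\le C\eps_n^2\,|\log\eps_n|.
\end{equation}
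Testing the equation with $u_n^-$ shows that $|\nabla u_n^-|_2\to0$. It remains to prove that $y\in\partial\Omega$.

Suppose that $y\in\Omega$. We drop the index $n$ and write $\lambda=\lambda_1+\delta$. The bound on $\sigma(G_n)$ and \eqref{key2} give
\[
\beta:=\int_\Omega u^3\vp\,dx\ge c\,\eps-C\,|u^-|_4^3\ge c\,\eps.
\]
Write $u=t\vp+\hat u$ with $\int\hat u\vp\,dx=0$. Testing the equation with $\vp$ and with $\hat u$ gives $t=-\beta/\delta$ and
\[
X:=Q_\lambda(\hat u)=\int_\Omega u^3\hat u\,dx=|u|_4^4+\beta^2/\delta.
\]
By H\"older's inequality, $X\le|u|_4^3\,|\hat u|_4$. Since $|u|_4^2\le S$, the Sobolev inequality gives
\[
X+\lambda\,|\hat u|_2^2\ge S\,|\hat u|_4^2\ge X^2/|u|_4^4\ge X+\beta^2/\delta.
\]
Hence $|\hat u|_2^2\ge c\,\eps^2/\delta$.

On the other hand, let $L$ be the inverse of the Dirichlet Laplacian in $\Omega$. Projecting the identity $u=\lambda Lu+L(u^3)$ onto the orthogonal complement of $\vp$ gives $(1-\lambda/\lambda_2)\,|\hat u|_2\le|L(u^3)|_2$. We have $|u|^3\le C\,(U^3+|w|^3+(u^-)^3)$, and $0\le L(U^3)\le U$ by the maximum principle. Since $L$ preserves positivity and is bounded from $L^{4/3}$ to $L^2$, \eqref{key2} yields
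\[
|\hat u|_2\le C\,\big(|U|_2+|w|_4^3+|u^-|_4^3\big)\le C\eps\,|\log\eps|^{1/2}.
\]
Comparing the two bounds, we find that $|\log\eps|\ge c_1/\delta$ for some $c_1>0$. Then \eqref{key2} gives $S^2-4\,c(\lambda)\le\eps\le e^{-c_1/\delta}$ for large $n$. This contradicts Lemma \ref{L7} with $\gamma=c_1/4$.
\end{proof}

\subsection{Proof of Theorem \ref{zero}}

We apply Lemma \ref{L6}, whose proof uses no regularity of $\partial\Omega$, at the given point $x_0$. Write $z\in Z_\lambda$ as $z=z_0+z_1$, where $-\Delta z_0=\lambda z_0$ and $z_1$ is a combination of eigenfunctions with eigenvalues less than $\lambda$.

The mean of $z_0$ over spheres centered at $x_0$ is a smooth radial solution of $-\Delta z=\lambda z$ that vanishes at the center. It is therefore zero in every ball about $x_0$ contained in $\Omega$. Since $u_\eps$ is radial, $\int u_\eps^3z_0\,dx=0$. Also $Q_\lambda(\cdot,z_0)=0$. So $z_0$ makes no contribution to \eqref{test}.

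The function $z_1$ lies in a fixed finite-dimensional space of functions that are smooth in $\Omega$, and $Q_\lambda(z_1)\le-c\,|z_1|_2^2$. Since $|u_\eps|_1+|u_\eps|_3^3=O(\eps)$,
\[
|Q_\lambda(u_\eps,z_1)|=\Big|\int_\Omega u_\eps\,(\Delta z_1+\lambda z_1)\,dx\Big|\le C\eps\,|z_1|_2,\qquad\Big|\int_\Omega u_\eps^3z_1\,dx\Big|\le C\eps\,|z_1|_2.
\]
So the left-hand side of \eqref{test} is at most $\sup_{t\ge0}\,(C\eps t-c\,t^2)=O(\eps^2)$, and \eqref{test} holds for small $\eps$. Hence $c(\lambda)<S^2/4$, and there is a ground state. \qed

\end{document}
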